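\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathcal Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ce}{\mathcal C_{\mu,\beta}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Ces\`aro-type operators: the full range of parameters]{Ces\`aro-type operators between mixed norm spaces: the full range of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite positive Borel measure $\mu$ on $[0,1)$ and $\beta>0$, let
\[
\Ce f(z)=\int_0^1\frac{f(tz)}{(1-tz)^\beta}\,d\mu(t).
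\]
We determine, up to constants, the norm and the essential norm of $\Ce$ from $H(p_1,q_1,\gamma_1)$ into $H(p_2,q_2,\gamma_2)$ for all $0<p_i,q_i\le\infty$ and $\gamma_i>0$. This removes every restriction on the parameters in a theorem of Blasco and Mas. The answer changes at $\beta=1/p_2-1/p_1$, where a logarithm appears. More generally, we solve the same problem for any two analytic Besov or Triebel--Lizorkin spaces (the latter with $p<\infty$) of any smoothness, and hence for any pair of Hardy, Bergman, Dirichlet-type or Bloch spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a finite positive Borel measure on $[0,1)$, with moments $\mu_n=\int t^n\,d\mu(t)$, and let $\beta>0$. The Ces\`aro-type operator $\Ce$ sends a function $f(z)=\sum\hat f(n)z^n$, analytic in the unit disc $\D$, to
\[
\Ce f(z)=\int_0^1\frac{f(tz)}{(1-tz)^\beta}\,d\mu(t)
=\sum_{n=0}^\infty\mu_n\Big(\sum_{k=0}^n\frac{\Gamma(n-k+\beta)}{(n-k)!\,\Gamma(\beta)}\hat f(k)\Big)z^n .
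\]
For $0<p,q\le\infty$ and $\gamma>0$, the mixed norm space $H(p,q,\gamma)$ is defined by the condition $(1-r)^\gamma M_p(f,r)\in L^q(\frac{dr}{1-r})$, where $M_p(f,r)$ is the usual integral mean. We ask when $\Ce$ maps $H(p_1,q_1,\gamma_1)$ boundedly into $H(p_2,q_2,\gamma_2)$. Both the earlier results and ours are best described through the number
\begin{equation}\label{delta}
\delta=\beta+\frac1{p_1}-\frac1{p_2}.
\end{equation}

The measure $\beta(1-t)^{\beta-1}dt$ was studied by Andersen \cite{A}. General measures were introduced for $\beta=1$ by Galanopoulos, Girela and Merch\'an \cite{GGM}. Galanopoulos, Siskakis and Zhao \cite{GSZ} treated $\Ce:A^p_\alpha\to A^q_\alpha$ for $1\le p\le q<\infty$. The answers involve $s$-Carleson measures, that is, those with $\mu([r,1))=O((1-r)^s)$.

The main theorem of Blasco and Mas \cite[Theorem 6.10]{BM} concerns $p_1=p_2\ge1$, $q_1=q_2$ and $\gamma_2<\gamma_1+\beta$. It says that $\Ce$ is then bounded exactly when $\mu$ is $(\gamma_1-\gamma_2+\delta)$-Carleson. They reach the same condition for some parameters with $p_1>p_2$ and $\delta>0$ \cite[Theorems 6.16 and 6.17]{BM}, and they also settle the case $H(p,\infty,\gamma)\to H(p,q,\gamma)$, $p\ge1$ \cite[Theorem 7.5]{BM}.

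Several further cases have been solved since. Pan, Tong and Yang \cite{PTYa} handled $A^p_\alpha\to A^q_\alpha$ for all $p,q$, also in the unit ball. Pan, Tong and Yuan \cite{PTYu} found the norm and essential norm between average radial integrability spaces with equal exponents and two doubling weights; this includes $A^p_{\alpha_1}\to A^p_{\alpha_2}$ for $p<1$. Blasco and Pennanen \cite{BP} replaced $(1-tz)^{-\beta}$ by the Bergman kernel of a doubling weight. Among other results, they characterized boundedness for $H^p\to H^q$, for $A^p_\nu\to A^q_\nu$, and between Bergman spaces with two weights when $q>1$. For $\beta=1$, Shi \cite{S} classified the bounded and the compact operators between Dirichlet-type spaces with $1<p_1,p_2<\infty$, allowing any complex sequence in place of $(\mu_n)$.

Here we solve the problem for all parameters. Put
\begin{equation}\label{par}
s=\gamma_1-\gamma_2+\max\{\delta,0\},\quad
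\frac1u=\max\Big\{\frac1{q_2}-\frac1{q_1},0\Big\},\quad
\varepsilon=\begin{cases}\beta,&\delta=0,\\0,&\delta\ne0.\end{cases}
\end{equation}
Theorem \ref{mixed} states that, for all $0<p_i,q_i\le\infty$ and $\gamma_i,\beta>0$,
\begin{equation}\label{intro}
\|\Ce\|_{H(p_1,q_1,\gamma_1)\to H(p_2,q_2,\gamma_2)}
\approx\big\|\big((n+1)^{s-1/u}\log^\varepsilon(n+2)\,\mu_n\big)_n\big\|_{\ell^u}.
\end{equation}
Thus the exponent $\gamma_1-\gamma_2+\delta$ of \cite{BM} governs the whole range $\delta>0$, needs a logarithmic correction at $\delta=0$, and must be replaced when $\delta<0$. For example, if $\gamma>1$, the classical Ces\`aro operator is unbounded from $H(\infty,q,\gamma)$ into $H(1,q,\gamma-1)$, although $s=1$ there and Lebesgue measure is $1$-Carleson.

Formula \eqref{intro} is a special case of our main result, Theorem \ref{main}, which is made explicit in Theorem \ref{power}. There the domain and the target are arbitrary analytic Besov or Triebel--Lizorkin spaces, not necessarily of the same type, and the essential norm is found as well. Two summability exponents then appear, one for $\delta>0$ and one for $\delta<0$, and at $\delta=0$ they combine into a Kellogg norm. This already happens for $A^p_\alpha\to H^q$ (Corollary \ref{bh}). As far as we know, the only nontrivial case with $\delta\le0$ settled before is $H^p\to H^q$ \cite{BP}; for $A^p_\alpha\to A^q_\alpha$ with $\delta\le0$, every finite measure gives a bounded operator. We do not treat complex measures, general Bergman kernels, or $H^\infty$ as a domain.

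As in \cite{BM}, we start from the Hadamard product representation
\begin{equation}\label{fact}
\Ce f=F_\mu*(fK),\qquad F_\mu(z)=\sum_{n\ge0}\mu_nz^n,\quad K(z)=(1-z)^{-\beta}.
\end{equation}
We split $fK$ into two paraproducts, in the manner of Bony \cite{Bo}. One acts on the $j$-th dyadic block of $f$ as multiplication by $(2^{-j}+|\theta|)^{-\beta}$. The other is a discrete Hardy operator. We show that each of them is also controlled by $\Ce$, and we compute their norms. The tools are Peetre's maximal function \cite{Pe}, sequence spaces like those of Frazier and Jawerth \cite{FJ}, and test functions with random signs as in Luecking \cite{L}.

Sections 2 and 3 collect what we need about the spaces and about $K$ and $F_\mu$. Section 4 deals with the multiplication operator. The main theorem is proved in Section 5 and turned into explicit conditions in Section 6. Section 7 adds $BMOA$ and the target $H^\infty$.

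We write $A\lesssim B$ for $A\le CB$, where $C$ may depend on $\beta$ and on the two spaces, but not on $\mu$, on the functions involved, or on running indices. If also $B\lesssim A$, we write $A\approx B$. An unbounded operator has norm $\infty$, and $1/\infty=0$.

\section{Preliminaries on mixed norm spaces and dyadic blocks}

For $0<p,q\le\infty$ define $\rho(p,q)$ by $1/\rho(p,q)=\max\{1/q-1/p,0\}$. By H\"older's inequality and its case of equality,
\begin{equation}\label{diag}
\sup\{\|(\lambda_jc_j)\|_{\ell^q}:\|c\|_{\ell^p}\le1\}=\|\lambda\|_{\ell^{\rho(p,q)}}.
\end{equation}
Sequences are indexed from $0$. With $I_n=\{j:2^n\le j+1<2^{n+1}\}$, the Kellogg norm \cite{K} is
$\|c\|_{\ell(p,q)}=\|(\|c\one_{I_n}\|_{\ell^p})_n\|_{\ell^q}$.

Let $\T=\mathbb R/\mathbb Z$ and let $|\theta|$ be the distance from $\theta$ to $\mathbb Z$. We regard polynomials as functions on $\T$ through $z=e^{2\pi i\theta}$. Fix an even $\psi\in C^\infty(\mathbb R)$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. Put $\varphi(x)=(\psi(x)-\psi(2x))\one_{x>0}$ and
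\[
S_jf=\sum_{n\ge0}\psi(2^{-j}n)\hat f(n)z^n,\qquad
\Delta_jf=S_jf-S_{j-1}f=\sum_{n\ge0}\varphi_j(n)\hat f(n)z^n\qquad(j\ge0),
\]
where $S_{-1}=0$. Then $0\le\varphi_j\le1$ and $\varphi_j(n)=0$ for $n\ge2^{j+1}$. For $j\ge1$, $\varphi_j(n)=\varphi(2^{-j}n)$ also vanishes for $n\le2^{j-1}$.

\begin{defn}
Let $0<p,q\le\infty$. For sequences $g=(g_j)$ of functions on $\T$, the lattices $\X$ of type $B$ and of type $F$ are given respectively by
\[
\|g\|_\X=\big\|(\|g_j\|_{L^p})_j\big\|_{\ell^q},\qquad
\|g\|_\X=\big\|\,\|(g_j)_j\|_{\ell^q}\big\|_{L^p}.
\]
In type $F$ we require $p<\infty$. The outer exponent of $\X$ is $\eta=q$ in type $B$ and $\eta=p$ in type $F$.

A weight is a positive sequence $v$ with $v_{j+1}\approx v_j$. The analytic functions with $\|f\|=\|(v_j\Delta_jf)\|_\X<\infty$ form the Besov space $B(p,q,v)$ or the Triebel--Lizorkin space $F(p,q,v)$, according to the type of $\X$. If $v_j=2^{-j\gamma}$ with $\gamma\in\mathbb R$, we write $B(p,q,\gamma)$ and $F(p,q,\gamma)$.
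\end{defn}

It is classical (see \cite{O,Pa}) that, with equivalent quasi-norms,
\begin{equation}\label{ident}
\begin{aligned}
H(p,q,\gamma)&=B(p,q,\gamma)&&(0<p,q\le\infty,\ \gamma>0),\\
H^p&=F(p,2,0)&&(0<p<\infty).
\end{aligned}
\end{equation}
In particular $A^p_\alpha=B(p,p,\frac{\alpha+1}p)$. Likewise the Dirichlet-type space $\{f:f'\in A^p_\alpha\}$ is $B(p,p,\frac{\alpha+1}p-1)$, and the Bloch space is $B(\infty,\infty,0)$.

The quantity $\|\cdot\|_\X^r$ is subadditive for $r=\min\{1,p,q\}$. Suppose that $g^n$, as a function of $(j,\theta)$, is supported in $J_n\times\Omega_n$, where the $J_n$ are pairwise disjoint and so are the $\Omega_n$. Then, in both types,
\begin{equation}\label{sum}
\Big\|\sum_ng^n\Big\|_\X=\big\|(\|g^n\|_\X)_n\big\|_{\ell^\eta}.
\end{equation}

Let $\Q_j$ be the partition of $\T$ into the arcs $[l2^{-j-2},(l+1)2^{-j-2})$. We call $g$ a \emph{step sequence} if each $g_j$ is constant on the arcs of $\Q_j$. Put
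\[
A_k=[-2^{-k-1},-2^{-k-2})\cup[2^{-k-2},2^{-k-1}),\qquad Z_j=[-2^{-j-2},2^{-j-2}).
\]
The sets $A_0,\dots,A_j,Z_j$ partition $\T$, and each is a union of arcs of $\Q_j$. Fix $a$ larger than $1/\min\{1,p,q\}$ for all the lattices in use, and set
\[
E_j(\theta)=(1+2^j|\theta|)^{-a},\qquad g_j^*(\theta)=\sup_{\xi\in\T}|g_j(\xi)|E_j(\theta-\xi).
\]
Note that $g_j^*(\xi)\le(1+2^j|\theta-\xi|)^ag_j^*(\theta)$.

\begin{lem}\label{max}
Let $g$ be a step sequence, or a sequence of polynomials with $\deg g_j\le2^{j+1}$. Let $c$ be a scalar sequence. Then
\begin{enumerate}[(i)]
\item $\|(g_j^*)\|_\X\lesssim\|g\|_\X$;
\item $\|(2^{-j/p}g_j^*(0))\|_{\ell^\eta}\lesssim\|g\|_\X$;
\item $\|(c_j2^{j/p}E_j)\|_\X\lesssim\|c\|_{\ell^\eta}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $(g_j^*)^{1/a}\lesssim\mathcal M(|g_j|^{1/a})$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. For step functions, average over the smallest arc containing $\theta$ and the arc of $\Q_j$ in which $\xi$ lies. For polynomials this is Peetre's inequality (\cite{Pe}; see \cite[Chapter 3]{ST} for $\T$). Since $ap,aq>1$, (i) follows from the maximal theorem and its vector-valued form \cite{FS}.

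On $A_j$ we have $g_j^*\approx g_j^*(0)$, so (ii) follows from (i) and \eqref{sum}. For (iii), apply (i) and \eqref{sum} to $g_j=c_j2^{j/p}\one_{A_j}$, for which $g_j^*\approx|c_j|2^{j/p}E_j$.
\end{proof}

Call a function $G\ge0$ on $\T$ \emph{$j$-tempered} if $G(\xi)\le C(1+2^j|\theta-\xi|)^CG(\theta)$ for all $\theta,\xi$, with $C$ depending only on the fixed parameters. If $|i-j|\le3$, then $g_i^*$, $E_i$ and fixed real powers of $2^{-i}+|\theta|$ are $j$-tempered. So are their positive multiples, and the sum or product of two such functions.

For smooth $\phi$ supported in $[-2,2]$ and any integer $L\ge2$, Poisson summation gives
\begin{equation}\label{poisson}
\Big|\sum_{n\in\mathbb Z}\phi(2^{-j}n)e^{2\pi in\theta}\Big|\le C_L\|\phi\|_{C^L}\,2^j(1+2^j|\theta|)^{-L}.
\end{equation}
Convolving with this kernel, we see that for $L$ large
\begin{equation}\label{mult}
|h|\le G,\ G\text{ $j$-tempered}\ \Longrightarrow\
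\Big|\sum_n\phi(2^{-j}n)\hat h(n)e^{2\pi in\theta}\Big|\lesssim\|\phi\|_{C^L}G(\theta).
\end{equation}

\begin{lem}\label{synth}
Let $X$ be the space defined by $\X$ and $v$. Let $h_j$ be finitely many polynomials with $\deg h_j<2^{j+3}$ and, if $j\ge1$, $\hat h_j(n)=0$ for $n\le2^{j-1}$. If $|h_j|\le G_j$ with $G_j$ $j$-tempered, then $\|\sum h_j\|_X\lesssim\|(v_jG_j)\|_\X$.
\end{lem}

\begin{proof}
We have $\Delta_lh_j=0$ unless $|l-j|\le3$, and in that case $|\Delta_lh_j|\lesssim G_j$ by \eqref{mult}.
\end{proof}

Our test functions will be built from $P_j(z)=2^{-j}\sum_{n\ge0}\varphi_j(n)z^n$. By \eqref{poisson}, and because $\varphi$ is continuous with $\varphi(1)=1$, for each fixed $L$
\begin{equation}\label{P}
|P_j|\lesssim(1+2^j|\theta|)^{-L},\qquad \sum_n\varphi_j(n)\ge\sum_n\varphi_j(n)^2\gtrsim2^j .
\end{equation}

\section{The kernel $K$ and the function $F_\mu$}

We use the notation
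\[
\kappa_j(\theta)=(2^{-j}+|\theta|)^{-\beta},\qquad m_j=\mu_{2^j-1}\quad(j\ge0),\qquad m_j=\mu_0\quad(j<0).
\]

\begin{lem}\label{kernel}
$|S_jK|\lesssim\kappa_j$, $\ |S_j(1/K)|\lesssim1/\kappa_j$ and $\ |\Delta_jK|\lesssim2^{j\beta}E_j^2$ on $\T$.
\end{lem}

\begin{proof}
Let $r=\exp(-2^{-j})$, so that $|1-re^{2\pi i\theta}|\approx2^{-j}+|\theta|$. The first two bounds are \eqref{mult} with $h(z)=K(rz)^{\pm1}$ and $\phi(x)=\psi(x)e^x$. The third is trivial for $j=0$. For $j\ge1$ fix an integer $l\ge2a$ and take
\[
h(z)=2^{-jl}\Big(z\frac d{dz}\Big)^l[K(rz)],\qquad \phi(x)=\varphi(x)x^{-l}e^x .
\]
Then $|h|\lesssim2^{-jl}(2^{-j}+|\theta|)^{-\beta-l}\le2^{j\beta}E_j^2$, and \eqref{mult} applies again.
\end{proof}

\begin{lem}\label{Fmu}
\begin{enumerate}[(i)]
\item If $h$ is a polynomial and $|h|\le G$ with $G$ $j$-tempered, then $|\Delta_j(F_\mu*h)|\lesssim m_{j-2}G$.
\item If $h$ is analytic with nonnegative Taylor coefficients, then
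\[
|\Delta_j(F_\mu*h)(\theta)|\ge2^{-1/2}m_{j+1}\sum_n\varphi_j(n)\hat h(n),\qquad|\theta|\le2^{-j-3}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $j=0$ the left side is at most $2\mu_0\sup G\lesssim\mu_0G$. For $j\ge1$ use \eqref{mult} with $\phi(x)=\varphi(x)\int t^{2^jx}d\mu(t)$. If $x\ge1/2$, $0<t<1$ and $y=2^j\log(1/t)$, then
\[
|\partial_x^lt^{2^jx}|=y^le^{-xy}\le C_le^{-y/4}=C_lt^{2^{j-2}}.
\]
Hence $\|\phi\|_{C^L}\lesssim m_{j-2}$.

(ii) If $\varphi_j(n)\ne0$, then $\mu_n\ge m_{j+1}$ and $2\pi|n-2^j||\theta|\le\pi/4$. Multiply by $e^{-2\pi i2^j\theta}$ and take real parts.
\end{proof}

\section{A multiplication operator on step sequences}

From now on $\X$ and $\Y$ are lattices with exponents $p_1,q_1$ and $p_2,q_2$, and outer exponents $\eta_1,\eta_2$. The number $\delta$ is given by \eqref{delta}. We define $U$ and $V=\rho(\eta_1,\eta_2)$ by the table
\begin{equation}\label{UV}
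\begin{array}{cc|c|c}
\X&\Y&U&V\\\hline
B&B&\rho(q_1,q_2)&\rho(q_1,q_2)\\
F&F&\rho(q_1,q_2)&\rho(p_1,p_2)\\
F&B&\rho(\max\{q_1,p_2\},q_2)&\rho(p_1,q_2)\\
B&F&\rho(q_1,\min\{q_2,p_1\})&\rho(q_1,p_2)
\end{array}
\end{equation}
For a nonnegative sequence $\lambda$ we put
\begin{equation}\label{A}
\A(\lambda)=\begin{cases}
\|(2^{j\delta}\lambda_j)\|_{\ell^V},&\delta>0,\\
\|((j+1)^\beta\lambda_j)\|_{\ell(U,V)},&\delta=0,\\
\|\lambda\|_{\ell^U},&\delta<0.
\end{cases}
\end{equation}
This is a monotone quasi-norm for which the left and right shifts are bounded. The first lemma explains the exponent $U$.

\begin{lem}\label{U}
Let $p_2<p_1$ and $p_3=\rho(p_1,p_2)$.
\begin{enumerate}[(i)]
\item For every function $\kappa$ on $\T$ and every $g$,
\[
\|(\lambda_j\kappa g_j)\|_\Y\le\|\lambda\|_{\ell^U}\|\kappa\|_{L^{p_3}}\|g\|_\X .
\]
\item For every finite nonempty set $J$ of indices there is $h=(h_j)_{j\in J}$ with $\|h\|_\X\approx1$ and $\|(\lambda_jh_j)\|_\Y\gtrsim\|\lambda\one_J\|_{\ell^U}$, such that $h_j\ge0$ is constant on the dyadic subintervals of $[0,1)$ of length $2^{-\lfloor j/2\rfloor}$.
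\end{enumerate}
\end{lem}

\begin{proof}
(i) For equal types, use H\"older's inequality in each variable. In the case $(F,B)$ let $q=\max\{q_1,p_2\}$. By \eqref{diag} and Minkowski's inequality,
\begin{equation}\label{FB}
\|(\lambda_j\kappa g_j)\|_\Y\le\|\lambda\|_{\ell^U}\big\|(\|\kappa g_j\|_{L^{p_2}})\big\|_{\ell^q}
\le\|\lambda\|_{\ell^U}\big\|\kappa\|g\|_{\ell^{q_1}}\big\|_{L^{p_2}},
\end{equation}
and H\"older's inequality finishes the proof. In the case $(B,F)$ let $q=\min\{q_2,p_1\}$. The inequalities of H\"older and Minkowski give
\[
\|(\lambda_j\kappa g_j)\|_\Y\le\|\kappa\|_{L^{p_3}}\big\|\,\|(\lambda_jg_j)\|_{\ell^q}\big\|_{L^{p_1}}
\le\|\kappa\|_{L^{p_3}}\big\|(\lambda_j\|g_j\|_{L^{p_1}})\big\|_{\ell^q},
\]
and we apply \eqref{diag}.

(ii) We may assume $\lambda=\lambda\one_J\ne0$. If $U=\rho(q_1,q_2)$, constant functions $h_j$ suffice, by \eqref{diag}. Two cases remain, and in both the $h_j$ will have almost disjoint supports.

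Given $y_j\ge0$ with $\sum_Jy_j\le1$, consider intervals whose lengths are the least powers of two not smaller than $\max\{y_j,2^{-\lfloor j/2\rfloor}\}$. These lengths are at most $1$ and add up to at most $6$. Lay the intervals end to end from $0$, longest first, and reduce modulo $1$. This gives dyadic intervals $R_j\subset[0,1)$ with
\[
|R_j|\ge\max\{y_j,2^{-\lfloor j/2\rfloor}\},\qquad\sum_j\one_{R_j}\le6 .
\]

In the case $(F,B)$ with $q_1<p_2$, take $h_j=\one_{R_j}$. Then $\|h\|_\X\approx1$ and $\|(\lambda_jh_j)\|_\Y\ge\|(\lambda_jy_j^{1/p_2})\|_{\ell^{q_2}}$. By \eqref{diag}, a suitable $y$ makes this equal to $\|\lambda\|_{\ell^U}$.

In the case $(B,F)$ with $q_2>p_1$, normalize $\|\lambda\|_{\ell^U}=1$ and choose $c\ge0$ with $\|c\|_{\ell^{q_1}}=\|(\lambda_jc_j)\|_{\ell^{p_1}}=1$. Take $y_j=(\lambda_jc_j)^{p_1}$ and $h_j=c_j|R_j|^{-1/p_1}\one_{R_j}$. Then $\|h\|_\X=1$. By the bounded overlap and $p_2<p_1$,
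\[
\|(\lambda_jh_j)\|_\Y^{p_2}\gtrsim\sum_jy_j^{p_2/p_1}|R_j|^{1-p_2/p_1}\ge\sum_jy_j=1.\qedhere
\]
\end{proof}

\begin{prop}\label{W}
Let $Wg=(\lambda_j\kappa_jg_j)_j$, and let $\|W\|$ be the best constant in $\|Wg\|_\Y\le\|W\|\,\|g\|_\X$ over all step sequences $g$. Then $\|W\|\approx\A(\lambda)$. Moreover, for every value of $\delta$,
\begin{equation}\label{always}
\|(2^{j\delta}\lambda_j)\|_{\ell^V}\lesssim\A(\lambda).
\end{equation}
\end{prop}

\begin{proof}
Testing with $g_j=c_j2^{j/p_1}\one_{A_j}$ and using \eqref{sum} and \eqref{diag}, we get $\|(2^{j\delta}\lambda_j)\|_{\ell^V}\lesssim\|W\|$. This is the lower bound for $\delta>0$, and it reduces \eqref{always} to the upper bound.

\emph{Upper bound for $\delta>0$.} On $Z_j$ we have $\kappa_j|g_j|\lesssim2^{j\beta}g_j^*(0)E_j$. By Lemma \ref{max},
\[
\|W(g_j\one_{Z_j})\|_\Y\lesssim\|(2^{j\delta}\lambda_j\,2^{-j/p_1}g_j^*(0))\|_{\ell^{\eta_2}}\lesssim\A(\lambda)\|g\|_\X .
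\]
The rest of $g$ is $\sum_{d\ge0}g^d$, where $g_j^d=g_j\one_{A_{j-d}}$ for $j\ge d$ and $g^d_j=0$ otherwise. On $A_{j-d}$ we have $\kappa_j\approx2^{(j-d)\beta}$. Also
\[
\|g_j^d\|_{L^{p_2}}\lesssim\|g_j^d\|_{L^{p_1}}\cdot
\begin{cases}2^{(j-d)(1/p_1-1/p_2)},&p_2\le p_1,\\ 2^{j(1/p_1-1/p_2)},&p_2>p_1.\end{cases}
\]
The first line is H\"older's inequality, and the second holds because $g_j^d$ is constant on the arcs of $\Q_j$. Thus $\|\kappa_jg_j^d\|_{L^{p_2}}\lesssim2^{j\delta-d\min\{\delta,\beta\}}\|g_j^d\|_{L^{p_1}}$. Now \eqref{sum} and \eqref{diag} give
\[
\|Wg^d\|_\Y\lesssim2^{-d\min\{\delta,\beta\}}\A(\lambda)\|g\|_\X,
\]
and we sum over $d$.

If $\delta\le0$, then $p_2<p_1$ and $1/p_3=\beta-\delta$, so Lemma \ref{U} is available.

\emph{Upper bound for $\delta<0$.} Here $\kappa_j\le|\theta|^{-\beta}\in L^{p_3}$, and Lemma \ref{U}(i) applies.

\emph{Upper bound for $\delta=0$.} Let $\Omega_l=\bigcup_{k\in I_l}A_k$. Up to endpoints, this is the set where $2^{-2^{l+1}}<|\theta|<2^{-2^l}$. For $j\in I_n$,
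\[
\kappa_j\le\kappa^{(n)}:=\min\{|\theta|^{-1},2^{2^{n+1}}\}^\beta .
\]
Since $\beta p_3=1$, the integral of $(\kappa^{(n)})^{p_3}$ over $\Omega_l$ is $O(2^l)$ for every $l$. For $l>n$ it is also at most $2\cdot2^{2^{n+1}-2^l}\lesssim2^{n-l}$. Hence
\[
\|\kappa^{(n)}\one_{\Omega_l}\|_{L^{p_3}}\lesssim2^{\beta n-\beta|l-n|}.
\]
Let $g^{n,l}$ be the restriction of $g$ to $I_n\times\Omega_l$. By Lemma \ref{U}(i),
\begin{equation}\label{block}
\|Wg^{n,l}\|_\Y\lesssim2^{-\beta|l-n|}\,2^{\beta n}\|\lambda\one_{I_n}\|_{\ell^U}\|g^{n,l}\|_\X .
\end{equation}
For fixed $d\in\mathbb Z$, \eqref{sum} and \eqref{diag} now give $\|W\sum_ng^{n,n+d}\|_\Y\lesssim2^{-\beta|d|}\A(\lambda)\|g\|_\X$. Again we sum over $d$.

\emph{Lower bound for $\delta\le0$.} Let $J$ and $J'$ be finite nonempty sets of indices with $k\le j/2$ for all $k\in J'$, $j\in J$. Take $h$ from Lemma \ref{U}(ii). For $j\in J$ put
\[
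g_j(\theta)=2^{k/p_1}h_j(2^{k+2}\theta-1)\quad\text{if }\theta\in[2^{-k-2},2^{-k-1}),\ k\in J',
\]
and let $g$ vanish elsewhere. Since $k+\lfloor j/2\rfloor\le j$, this is a step sequence. On the interval with index $k$ we have $2^{k/p_1}\kappa_j\approx2^{k\delta}2^{k/p_2}$. A change of variables gives, in both types,
\begin{equation}\label{transplant}
\|g\|_\X\approx(\#J')^{1/p_1},\qquad
\|Wg\|_\Y\gtrsim\min_{k\in J'}2^{k\delta}\cdot(\#J')^{1/p_2}\|\lambda\one_J\|_{\ell^U}.
\end{equation}
With $J'=\{0\}$ and $J$ arbitrary, we get $\|\lambda\|_{\ell^U}\lesssim\|W\|$. This settles $\delta<0$, and for $\delta=0$ it controls the blocks $I_0$ and $I_1$.

For $\delta=0$ and $n\ge2$, take $J=I_n$ and $J'=I_{n-2}$. After normalization, \eqref{transplant} gives a step sequence $g^n$ supported in $I_n\times\Omega_{n-2}$, with $\|g^n\|_\X=1$ and $\|Wg^n\|_\Y\gtrsim2^{\beta n}\|\lambda\one_{I_n}\|_{\ell^U}$. Testing with finite sums $\sum c_ng^n$ and using \eqref{sum} and \eqref{diag}, we conclude that $\A(\lambda)\lesssim\|W\|$.
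\end{proof}

\section{Boundedness and compactness of $\Ce$}

Let $X$ be the space defined by $\X$ and a weight $v$, and $Y$ the space defined by $\Y$ and a weight $w$. We abbreviate $T=\Ce$ and put
\[
\lambda_j=\frac{m_jw_j}{v_j},\qquad b_j=2^{j(\beta-1/p_2)}m_jw_j,\qquad\sigma_j=\frac{2^{j/p_1}}{v_j},
\]
so that $b_j\sigma_j=2^{j\delta}\lambda_j$. At negative indices these sequences keep their value at $0$. For $N\ge0$ let $\A_N=\A(\lambda\one_{j\ge N})$, and let $\HH_N$ be the best constant in the discrete Hardy inequality
\[
\Big\|\Big(b_j\sum_{k=N}^j\sigma_kx_k\Big)_{j\ge N}\Big\|_{\ell^{\eta_2}}\le\HH_N\|x\|_{\ell^{\eta_1}}.
\]
Let $X_0=X$ and, for $N\ge1$, $X_N=\{f\in X:\hat f(n)=0\text{ for }n<2^{N-1}\}$. Let $t_N$ be the norm of $T:X_N\to Y$. The sequences $\A_N$, $\HH_N$ and $t_N$ are nonincreasing.

\begin{prop}\label{upper}
We have $t_0\lesssim\A_0+\HH_0$, and $t_N\lesssim\A_{N-4}+\HH_{N-4}$ for $N\ge4$.
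\end{prop}

\begin{proof}
Write $f_i=\Delta_if$. Coefficientwise, $fK=\sum_{i\ge0}\Pi_i$, where
\[
\Pi_i=S_if\,S_iK-S_{i-1}f\,S_{i-1}K=f_i\,S_iK+S_{i-1}f\,\Delta_iK .
\]
For $k\le i$ we have $|f_k|\le f_k^*(0)/E_k\le f_k^*(0)/E_i$. Lemma \ref{kernel} therefore gives
\[
|\Pi_i|\lesssim G_i:=\kappa_if_i^*+2^{i\beta}E_i\sum_{k\le i}f_k^*(0).
\]
The frequencies of $\Pi_i$ are below $2^{i+2}$ and, if $i\ge1$, above $2^{i-1}$. So only the indices $j-2\le i\le j+1$ contribute to $\Delta_jTf$, and for them $m_{j-2}\le m_{i-3}$. By \eqref{fact} and Lemma \ref{Fmu}(i),
\[
|\Delta_jTf|\lesssim\sum_{j-2\le i\le j+1}m_{i-3}G_i .
\]
Put $x_k=2^{-k/p_1}v_kf_k^*(0)$. Using Lemma \ref{max}(iii), we arrive at
\begin{equation}\label{two}
\|Tf\|_Y\lesssim\|(\lambda_{i-3}\kappa_i\,v_if_i^*)_i\|_\Y+\Big\|\Big(b_{i-3}\sum_{k=0}^i\sigma_kx_k\Big)_i\Big\|_{\ell^{\eta_2}}.
\end{equation}

The sequence $(v_if_i^*)$ is pointwise comparable to a step sequence. By Proposition \ref{W} and Lemma \ref{max}(i), the first term is $\lesssim\A_0\|f\|_X$. In the second term, $\|x\|_{\ell^{\eta_1}}\lesssim\|f\|_X$ by Lemma \ref{max}(ii). Since $\sigma_k\approx\sigma_{k-3}$, the indices $k\ge3$ contribute $\lesssim\HH_0\|f\|_X$. The indices $k<3$ contribute $\lesssim\|b\|_{\ell^{\eta_2}}\|f\|_X$, and $\sigma_0\|b\|_{\ell^{\eta_2}}\le\HH_0$.

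If $f\in X_N$ with $N\ge4$, then $f_i=0$ for $i<N-1$. Only indices $i,k\ge N-1$ occur in \eqref{two}, and the same argument gives the second assertion.
\end{proof}

\begin{prop}\label{lower}
For $N\ge0$ we have $\A_{N+1}+\HH_{N+4}\lesssim t_N$.
\end{prop}

\begin{proof}
We begin with $\HH_{N+4}$. Let $x\ge0$ be finitely supported and let $f=\sum_{k\ge N}\sigma_kx_kP_k\in X_N$. By \eqref{P} and Lemmas \ref{synth} and \ref{max}(iii), $\|f\|_X\lesssim\|x\|_{\ell^{\eta_1}}$. The coefficients of $f$ are nonnegative, $\hat K(n)\approx(n+1)^{\beta-1}$, and $\deg P_k<2^{j-2}$ for $k\le j-3$. Hence
\[
\widehat{fK}(n)\gtrsim2^{j(\beta-1)}\sum_{k=N}^{j-3}\sigma_kx_k,\qquad2^{j-1}<n<2^{j+1}.
\]
By Lemma \ref{Fmu}(ii), $|\Delta_jTf|\gtrsim2^{j\beta}m_{j+1}\sum_{k=N}^{j-3}\sigma_kx_k$ on $A_{j+2}$. So \eqref{sum} gives
\[
\Big\|\Big(b_{j+1}\sum_{k=N}^{j-3}\sigma_kx_k\Big)_j\Big\|_{\ell^{\eta_2}}\lesssim\|Tf\|_Y\lesssim t_N\|x\|_{\ell^{\eta_1}}.
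\]
As $\sigma_k\approx\sigma_{k+4}$, this says that $\HH_{N+4}\lesssim t_N$.

For $\A_{N+1}$ we use polynomials that cancel the factor $K$ in the relevant range of frequencies. For $Q\in\Q_j$ with centre $\theta_Q$, let
\[
P_Q(z)=P_j(e^{-2\pi i\theta_Q}z),\qquad\Phi_Q=\kappa_j(\theta_Q)\,P_Q\,S_{j+1}(1/K).
\]
By \eqref{P}, Lemma \ref{kernel} and the bound $\kappa_j(\theta_Q)/\kappa_j(\theta)\le(1+2^j|\theta-\theta_Q|)^\beta$,
\begin{equation}\label{atom}
|\Phi_Q(\theta)|\lesssim(1+2^j|\theta-\theta_Q|)^{-a-2}.
\end{equation}
The Taylor coefficients of $S_{j+1}(1/K)$ and $1/K$ agree up to the index $2^{j+1}$. The same is then true of $K\Phi_Q$ and $\kappa_j(\theta_Q)P_Q$, so that
$\Delta_jT\Phi_Q=\kappa_j(\theta_Q)\Delta_j(F_\mu*P_Q)$. Lemma \ref{Fmu}(ii), after a rotation, and \eqref{P} give
\begin{equation}\label{atomlow}
|\Delta_jT\Phi_Q|\gtrsim m_{j+1}\kappa_j\quad\text{on }Q.
\end{equation}

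Let $g$ be a step sequence with finitely many nonzero terms, all with $j\ge N$. With independent random signs $\epsilon_Q$, put
\begin{equation}\label{random}
f=\sum_j\sum_{Q\in\Q_j}\epsilon_Q\,v_j^{-1}g_j(\theta_Q)\Phi_Q\in X_N .
\end{equation}
By \eqref{atom}, the inner sum is $O(v_j^{-1}g_j^*)$. Lemmas \ref{synth} and \ref{max}(i) show that $\|f\|_X\lesssim\|g\|_\X$ for every choice of signs.

Let $r=\min\{1,p_2,q_2\}$ and $\theta\in Q\in\Q_j$. Average first over $\epsilon_Q$ and use $\max\{|x+y|,|x-y|\}\ge|y|$ together with \eqref{atomlow}. This gives
\[
\mathbb E\,|w_j\Delta_jTf(\theta)|^r\gtrsim|\lambda_{j+1}\kappa_j(\theta)g_j(\theta)|^r .
\]
The lattice with exponents $p_2/r,q_2/r\ge1$ is normed, so
\[
\|(\lambda_{j+1}\kappa_jg_j)\|_\Y^r\lesssim\mathbb E\,\|Tf\|_Y^r\lesssim t_N^r\|g\|_\X^r .
\]
By monotone convergence, the resulting inequality extends to infinite step sequences. Proposition \ref{W}, applied to $(\lambda_{j+1}\one_{j\ge N})$, now yields $\A_{N+1}\lesssim t_N$.
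\end{proof}

We come to the main result. As usual, $\|T\|_e$ is the infimum of $\|T-L\|$ over all compact operators $L:X\to Y$.

\begin{thm}\label{main}
Let $\beta>0$ and let $\mu$ be a finite positive Borel measure on $[0,1)$. Let $X$ be $B(p_1,q_1,v)$ or $F(p_1,q_1,v)$, and let $Y$ be $B(p_2,q_2,w)$ or $F(p_2,q_2,w)$. Then
\[
\|\Ce\|_{X\to Y}\approx\A_0+\HH_0 .
\]
If this quantity is finite, then $\|\Ce\|_e\approx\lim_{N\to\infty}(\A_N+\HH_N)$.
\end{thm}

\begin{proof}
Propositions \ref{upper} and \ref{lower} give $\A_1+\HH_4\lesssim\|T\|\lesssim\A_0+\HH_0$. Separating the first indices, we have
\[
\A_0\lesssim\A_1+\mu_0,\qquad\HH_0\lesssim\HH_4+\|b\|_{\ell^{\eta_2}}\lesssim\HH_4+\mu_0 .
\]
Moreover $\mu_0\le\|\Delta_0T1\|_{L^{p_2}}\lesssim\|T1\|_Y$ by subharmonicity. This proves the norm estimate.

By the same propositions, it remains to show that $\|T\|_e\approx t:=\lim t_N$. The block $\Delta_j(f-S_Nf)$ is $0$ for $j<N$ and equals $\Delta_jf$ for $j>N+1$. For the other two indices it is $O((\Delta_jf)^*)$, by \eqref{mult}. So the operators $I-S_N:X\to X_N$ are uniformly bounded. Since $TS_N$ has finite rank, $\|T\|_e\lesssim t_N$ for every $N$.

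Conversely, suppose $t>0$ and choose $f^N\in X_N$ with $\|f^N\|_X=1$ and $\|Tf^N\|_Y>t/2$. By monotone convergence, finitely many blocks of $Tf^N$ already give a norm larger than $t/2$. As $T$ does not lower the order of a zero at the origin, those blocks of $Tf^{N'}$ vanish for all large $N'$. Hence $\|Tf^N-Tf^{N'}\|_Y>t/2$ for all $N\ne N'$ in some subsequence. If $L$ is compact, we can choose such $N,N'$ with $\|Lf^N-Lf^{N'}\|_Y$ arbitrarily small. Therefore $\|T-L\|\gtrsim t$.
\end{proof}

\section{Explicit conditions on the measure}

We now take $v_j=2^{-j\gamma_1}$ and $w_j=2^{-j\gamma_2}$ with $\gamma_1,\gamma_2\in\mathbb R$. Then
\[
\lambda_j=2^{j(\gamma_1-\gamma_2)}m_j,\quad b_j=2^{j(\beta-\gamma_2-1/p_2)}m_j,\quad\sigma_j=2^{j\tau},\quad\text{where }\tau=\gamma_1+\frac1{p_1}.
\]
Define
\[
\B(b)=\begin{cases}
0,&\tau>0,\\
\|((j+1)^{1-1/\eta_1}b_j)\|_{\ell(\eta_2,V)},&\tau=0\text{ and }\eta_1>1,\\
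\|b\|_{\ell^{\eta_2}},&\text{otherwise.}
\end{cases}
\]
For Dirichlet-type spaces, the distinction by the sign of $\tau$ is the one found in \cite{S}.

\begin{thm}\label{power}
Let $X$ be $B(p_1,q_1,\gamma_1)$ or $F(p_1,q_1,\gamma_1)$, and let $Y$ be $B(p_2,q_2,\gamma_2)$ or $F(p_2,q_2,\gamma_2)$. With $\A$ given by \eqref{UV} and \eqref{A},
\[
\|\Ce\|_{X\to Y}\approx\A(\lambda)+\B(b).
\]
If this quantity is finite, then
\[
\|\Ce\|_e\approx\lim_{N\to\infty}\big(\A(\lambda\one_{j\ge N})+\B(b\one_{j\ge N})\big),
\]
where the second term is omitted when $\tau<0$.
\end{thm}

\begin{proof}
By Theorem \ref{main} we only have to estimate $\HH_N$. Let $x\ge0$.

If $\tau>0$, then $\sum_{k\le j}\sigma_kx_k=\sigma_jy_j$, where $y$ is the convolution of $x$ with a decreasing geometric sequence. So $\|y\|_{\ell^{\eta_1}}\lesssim\|x\|_{\ell^{\eta_1}}$, and \eqref{diag} and \eqref{always} give $\HH_N\lesssim\A_N$.

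If $\tau<0$, or if $\tau=0$ and $\eta_1\le1$, then $\sum_{k\ge N}\sigma_kx_k\lesssim2^{N\tau}\|x\|_{\ell^{\eta_1}}$. Testing also with the $N$-th unit vector, we get $\HH_N\approx2^{N\tau}\|b\one_{j\ge N}\|_{\ell^{\eta_2}}$.

Finally let $\tau=0$ and $\alpha=1-1/\eta_1>0$. We use the blocking technique for Hardy's inequality (see \cite{GE}). For $j\in I_n$, H\"older's inequality gives
\[
\sum_{k\le j}x_k\le\sum_{l\le n}2^{l\alpha}\|x\one_{I_l}\|_{\ell^{\eta_1}}=:2^{n\alpha}y_n,
\qquad\|y\|_{\ell^{\eta_1}}\lesssim\|x\|_{\ell^{\eta_1}}.
\]
By \eqref{diag}, $\HH_N\lesssim\B(b\one_{j\ge N})$. Conversely, let $N=2^{n_0}-1$ and take $x=c_l2^{-l/\eta_1}$ on $I_l$ for $l\ge n_0$, with $c\ge0$. Then $\sum_{k=N}^jx_k\ge2^{l\alpha}c_l$ for $j\in I_{l+1}$, so $\B(b\one_{j\ge2N+1})\lesssim\HH_N$. Since also $b_0\le\HH_0$, both assertions follow.
\end{proof}

For mixed norm spaces we obtain the result announced in the introduction.

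\begin{thm}\label{mixed}
Let $0<p_1,p_2,q_1,q_2\le\infty$ and $\gamma_1,\gamma_2,\beta>0$, and define $s,u,\varepsilon$ by \eqref{par}. For every finite positive Borel measure $\mu$ on $[0,1)$ the following quantities are comparable:
\begin{enumerate}[(i)]
\item the norm of $\Ce:H(p_1,q_1,\gamma_1)\to H(p_2,q_2,\gamma_2)$;
\item $\|((n+1)^{s-1/u}\log^\varepsilon(n+2)\,\mu_n)_n\|_{\ell^u}$;
\item $\|(2^{js}(j+1)^\varepsilon\mu([1-2^{-j},1)))_j\|_{\ell^u}$.
\end{enumerate}
Suppose they are finite. If $q_2<q_1$, then $\Ce$ is compact. If $q_1\le q_2$, then
\[
\|\Ce\|_e\approx\limsup_{n\to\infty}n^s(\log n)^\varepsilon\mu_n .
\]
\end{thm}

\begin{proof}
Here $\tau>0$ and $U=V=u$. By \eqref{ident} and Theorem \ref{power}, the norm is comparable to $\|(2^{js}(j+1)^\varepsilon m_j)\|_{\ell^u}$, and the essential norm to the limit of the norms of the tails of this sequence. Since $m_0=\mu_0$ and $m_{j+1}\le\mu_n\le m_j$ for $n\in I_j$, we obtain (ii) and the last two assertions.

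Let $\nu_j=\mu([1-2^{-j},1))$. As $t^{2^j-1}\ge1/e$ for $t\ge1-2^{-j}$, we have $\nu_j\le e\,m_j$. Splitting $[0,1)$ at the points $1-2^{-k}$, $k\le j$, gives
\[
m_j\lesssim\sum_{d=0}^j\exp(-2^{d-2})\,\nu_{j-d}.
\]
A shift by $d$ changes the weight $2^{js}(j+1)^\varepsilon$ by at most a factor $C^d$, so (iii) follows.
\end{proof}

In particular, for $q_1\le q_2$ boundedness means that
\[
\mu([r,1))=O\Big((1-r)^s\log^{-\varepsilon}\frac e{1-r}\Big).
\]
For $p_1=p_2\ge1$, $q_1=q_2$ and $s>0$ this is \cite[Theorem 6.10]{BM}. The choice $p_1=p_2$, $\gamma_1=\gamma_2$, $q_1=\infty$, $\beta=1$ extends \cite[Corollary 7.6]{BM} from $p\ge2$ to all $p>0$.

We give one classical case in which $U$ and $V$ differ. It follows directly from \eqref{ident} and Theorem \ref{power}.

\begin{cor}\label{bh}
Let $0<p,q<\infty$, $\alpha>-1$ and $\lambda_j=2^{j(\alpha+1)/p}\mu_{2^j-1}$. Then $\Ce:A^p_\alpha\to H^q$ is bounded if and only if
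\begin{enumerate}[(i)]
\item $(2^{j(\beta+1/p-1/q)}\lambda_j)\in\ell^{\rho(p,q)}$, when $\beta>1/q-1/p$;
\item $((j+1)^\beta\lambda_j)\in\ell(\rho(p,2),1/\beta)$, when $\beta=1/q-1/p$;
\item $(\lambda_j)\in\ell^{\rho(p,2)}$, when $\beta<1/q-1/p$.
\end{enumerate}
\end{cor}

\section{The spaces $BMOA$ and $H^\infty$}

These two spaces are not covered by Theorem \ref{main}, but its proof reaches them. We use standard facts on $BMO$ from \cite[Chapter VI]{G}, and the inclusions (see \cite{BSS})
\begin{equation}\label{bmo}
B(p,\infty,-1/p)\subset BMOA\subset B(\infty,\infty,0),\qquad1<p<\infty .
\end{equation}

\begin{thm}
Let $X$ and $Y$ be as in Theorem \ref{main}.
\begin{enumerate}[(i)]
\item $\|\Ce\|_{X\to H^\infty}\approx\|\Ce\|_{X\to B(\infty,1,0)}$.
\item $\|\Ce\|_{X\to BMOA}\approx\|\Ce\|_{X\to B(\infty,\infty,0)}$.
\item $\|\Ce\|_{BMOA\to Y}\approx\A_0+\HH_0$, where the right side is computed for a domain of type $F$ with $p_1=\eta_1=\infty$, $q_1=2$ and $v_j=1$.
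\end{enumerate}
\end{thm}

\begin{proof}
When $\delta>0$ we have $\A_0=\|(b_j\sigma_j)\|_{\ell^V}\le\HH_0$, so the norm in Theorem \ref{main} is comparable to $\HH_0$.

(i) Here $\delta>0$. The lower bound by $\HH_0$ used only functions $f$ with nonnegative coefficients, and for them $Tf$ has the same norm in $H^\infty$ and in $B(\infty,1,0)$. The upper bound follows from $B(\infty,1,0)\subset H^\infty$.

(ii) Take $p>\max\{1,1/\beta\}$. As targets, the outer spaces in \eqref{bmo} both have $\delta>0$, and they give the same $\HH_0$.

(iii) As domains, the outer spaces in \eqref{bmo} both have $\sigma_j=1$ and $\eta_1=\infty$. This proves $\HH_0\lesssim\|T\|$ and settles the case $\delta>0$. Let $\delta\le0$. Lemma \ref{U} and the part of Proposition \ref{W} for $\delta\le0$ did not use Lemma \ref{max}, so they hold for $\X=L^\infty(\ell^2)$.

Let $f$ be given by \eqref{random} and let $h\in H^1$. By \eqref{atom}, Lemma \ref{max}(i) and \eqref{ident},
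\[
\Big|\int_\T f\bar h\Big|\lesssim\sum_{|l-j|\le3}\int_\T|g_j|\,(\Delta_lh)^*\lesssim\|g\|_{L^\infty(\ell^2)}\|h\|_{H^1}.
\]
By Fefferman's duality theorem, $\|f\|_{BMOA}\lesssim\|g\|_{L^\infty(\ell^2)}$. The proof of Proposition \ref{lower} then gives $\A_1\lesssim\|T\|$, and hence $\A_0\lesssim\|T\|$.

For the upper bound let $\|f\|_{BMOA}=1$. By \eqref{bmo}, $f_j^*\lesssim1$. So the second term in \eqref{two} is $\lesssim\HH_0$. By Lemma \ref{max}(iii), the part of the first term supported on the sets $Z_j$ is $\lesssim\|b\|_{\ell^{\eta_2}}\le\HH_0$. It remains to treat $g_j=f_j^*\one_{\T\setminus Z_j}$. We claim that $G=\|(g_j)\|_{\ell^2}$ satisfies
\begin{equation}\label{JN}
\int_{A_k}G^{p_2}\lesssim|A_k|,\qquad k\ge0 .
\end{equation}

Only indices $j\ge k$ contribute on $A_k$, and $g_0$ is bounded. Let $J=\{|\theta|\le2^{1-k}\}$, let $f_J$ be the mean of $f$ over $J$, and put $h=(f-f_J)\one_J$. For $j\ge\max\{k,1\}$ and $|\xi|\le2^{-k}$, \eqref{poisson} gives
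\[
|\Delta_j(f-h)(\xi)|\lesssim2^{-j}\int_{\T\setminus J}\frac{|f(\theta)-f_J|}{|\theta|^2}\,d\theta\lesssim2^{k-j}.
\]
For $|\xi|>2^{-k}$ and $\theta\in A_k$ we have $E_j(\theta-\xi)\lesssim2^{k-j}$. Hence $f_j^*\lesssim(\Delta_jh)^*+2^{k-j}$ on $A_k$. With $p=\max\{2,p_2\}$, Lemma \ref{max}(i) and the inequalities of Littlewood--Paley and John--Nirenberg give
\[
\|((\Delta_jh)^*)\|_{L^p(\ell^2)}\lesssim\|h\|_{L^p}\lesssim|J|^{1/p}.
\]
Now \eqref{JN} follows from H\"older's inequality.

If $\kappa\ge0$ is comparable to a constant on each $A_k$, uniformly in $k$, then \eqref{JN} gives
\[
\|(\lambda_j\kappa g_j)\|_\Y\le\|\lambda\|_{\ell^U}\|\kappa G\|_{L^{p_2}}\lesssim\|\lambda\|_{\ell^U}\|\kappa\|_{L^{p_2}}
\]
for every sequence $\lambda\ge0$. The first inequality is \eqref{FB} in type $B$ and \eqref{diag} in type $F$. Since $p_3=p_2$, this replaces Lemma \ref{U}(i) for $\kappa=|\theta|^{-\beta}$ and $\kappa=\kappa^{(n)}\one_{\Omega_l}$. In particular \eqref{block} holds with $1$ in place of $\|g^{n,l}\|_\X$. As $V=\eta_2$, the argument of Proposition \ref{W} bounds the remaining term by a multiple of $\A_0$.
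\end{proof}

\end{document}
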